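\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title[Uniform algebraic refutations]{On the degree of uniform algebraic refutations\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Nullstellensatz and polynomial calculus refutations of uniform systems of equations, such as translations of first order sentences, over a field of characteristic $p>0$. We show that refutability in degree $d$ on a universe of size $n$ depends only on the residue of $n$ modulo a power of $p$ of size $O(d)$, once $n$ exceeds a constant multiple of $d$. Hence sublinear degree implies bounded degree, and Riis's classification of such systems holds with a linear threshold. This answers a question of Riis. We also determine the degree of the bijective pigeonhole principle up to a factor of two, and exactly when there are enough holes.
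\end{abstract}
\maketitle

\section{Introduction and description of the results}\label{s1}

Let $\Bbbk$ be a field of characteristic $p>0$. We write $\mathbb{N}$ for the positive integers, $\mathbb{N}_0$ for the nonnegative integers and $\mathbb{Z}_p$ for the $p$-adic integers.

Let $\cP$ be a set of polynomials over $\Bbbk$, called {\em axioms}, and let $d\in\mathbb{N}_0$. Denote by $\NS_d(\cP)$ the span of all products $\mu P$ of degree at most $d$, where $\mu$ is a monomial and $P\in\cP$. Denote by $\PC_d(\cP)$ the smallest subspace which contains the axioms of degree at most $d$ and contains $zQ$ whenever $z$ is a variable and $Q$ is an element of the subspace of degree less than $d$. Thus $\NS_d(\cP)\subset\PC_d(\cP)$. The {\em Nullstellensatz degree} of $\cP$ is the least $d\in\mathbb{N}$ with $1\in\NS_d(\cP)$, see \cite{BIKPP}. The {\em polynomial calculus degree} is the least $d\in\mathbb{N}$ with $1\in\PC_d(\cP)$, see \cite{CEI}. If there is no such $d$, the degree is $\infty$. A statement about $\deg\cP$ is meant to hold for each of these two measures.

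Many combinatorial principles give a system $\cP(n)$ for every size $n$ of the universe, by a rule which treats all elements alike and does not depend on $n$. Such systems are called {\em uniform}; the definition is in Subsection~\ref{s2.1}. They include the translation of any first order sentence without built-in relations. The {\em arity} of a uniform system bounds the number of elements mentioned by a variable. Its {\em width} bounds the number of elements mentioned by one term of an axiom together with the parameters of that axiom.

Ajtai \cite{Aj} proved that solvability of a uniform linear system modulo $p$ is eventually periodic in $n$. Kraj\'{\i}\v{c}ek \cite{Kr} made this effective and extended it to polynomial calculus. Building on \cite{Kr}, Riis \cite{Ri} showed that the degree of a first order sentence without finite models behaves in one of four ways. His classification describes the degree up to a threshold $l(n)$, which is $\Omega(\log n)$ for Nullstellensatz and $\Omega(\log\log n)$ for polynomial calculus. He asked whether one can take $l(n)=n^{\Omega(1)}$, or even $l(n)=\Omega(n)$. Linear lower bounds have been proved for particular principles by special arguments, see for example \cite{Ra,BGIP}, but to our knowledge the general question has remained open. Our main result gives the linear threshold.

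\begin{theorem}\label{thm1}
Let $\cP$ be a uniform system of arity at most $k$ and width at most $w$, where $k,w\in\mathbb{N}$. For $d\in\mathbb{N}$ set $D(d):=\max(kd,w)$, and let $q(d)$ be the least power of $p$ greater than $D(d)$.
\begin{enumerate}[$($i$)$]
\item\label{thm1.1} If $m,n\geq 2D(d)$ and $m\equiv n\pmod{q(d)}$, then $\deg\cP(m)\leq d$ if and only if $\deg\cP(n)\leq d$.
\item\label{thm1.2} There is a function $\mathbf{d}:\mathbb{Z}_p\to\mathbb{N}\cup\{\infty\}$ such that each set $\{t:\mathbf{d}(t)\leq d\}$ is a union of cosets of $q(d)\mathbb{Z}_p$ and, for every $n\geq 2w$, either $\deg\cP(n)=\mathbf{d}(n)$ or both of these exceed $n/(2k)$.
\end{enumerate}
\end{theorem}

In Section~\ref{s3} we prove an extension theorem for {\em designs}, which are low degree substitutes for bijections between two sets of different sizes. In Section~\ref{s4} we use designs to move a refutation from one universe to another, and so prove Theorem~\ref{thm1}. We then deduce Riis's classification with threshold $n/(2k)$, and show that a uniform system of degree $o(n)$ has bounded degree for large $n$.

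Section~\ref{s5} concerns the bijective pigeonhole principle with $m$ pigeons and $n$ holes. For $m-n=p^{\ell}$, Beame and Riis \cite{BR} gave a Nullstellensatz refutation of degree about $p^{\ell}$. They also gave a lower bound of about $2^{\ell}$, valid once $n$ is of order $(p+2)^{\ell}$; in terms of $n$ this is $O(\sqrt n)$. We show that both degrees are exactly $p^{\ell}$ as soon as $n\geq 2p^{\ell}-2$, and derive an exponential lower bound on size. In Section~\ref{s6} we show that the modulus in Theorem~\ref{thm1} is optimal and that the threshold is optimal up to a factor of two.

The method has parallels in the work of Martin and Mazorchuk \cite{MM} on partial Brauer algebras, which has a precursor in \cite{So}. They split a trivial summand off each strand by an idempotent, and use inclusion-exclusion to separate matched points from singletons. After truncation by an idempotent the surplus singletons can be discarded, and algebras of different ranks become related. Similar steps appear here for the centralizer of a symmetric group. There the singletons can be discarded $q$ at a time, where $q$ is a suitable power of $p$.

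The resulting periodicity of truncated Schur algebras (Proposition~\ref{prop6}) is not new in substance. Results of this kind are due to Henke and Koenig \cite{HK} and to Harman \cite{Ha}. The lifting property of tilting modules that we use goes back to Donkin \cite{Do1}. What we add is the identification of designs with homomorphisms between truncated tensor spaces, and its consequences for refutations.

\section{Preliminaries}\label{s2}

\subsection{Uniform systems}\label{s2.1}

Fix finitely many symbols $R$. Each has a number $k_R\leq k$ of places and a group of permutations of these places, usually trivial. The {\em variables over} a finite set $X$ are the expressions $R(\ba)$ with $\ba\in X^{k_R}$, taken up to the given group. The {\em support} $\supp\mu$ of a monomial $\mu$ is the set of elements of $X$ which occur in it. An injection $\sigma$ defined on a set containing $\supp\mu$ produces a monomial $\sigma\mu$ of the same degree.

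A {\em scheme with $r$ parameters} assigns a coefficient $\kappa(\ba,\mu)\in\Bbbk$ to each tuple $\ba$ of $r$ distinct elements and each monomial $\mu$, over any finite set. We require that $\kappa$ vanishes on monomials of large degree, and that
\[
\kappa(\sigma\ba,\sigma\mu)=\kappa(\ba,\mu)
\]
for every injection $\sigma$ defined on $\{\ba\}\cup\supp\mu$. Here $\{\ba\}$ is the set of entries of $\ba$. The scheme has {\em width at most $w$} if $|\{\ba\}\cup\supp\mu|\leq w$ whenever $\kappa(\ba,\mu)\neq 0$. Its {\em instances over $X$} are the polynomials
\[
P_{\ba}:=\sum_{\mu\text{ over }X}\kappa(\ba,\mu)\mu,\qquad \ba\in X^r\text{ with distinct entries}.
\]
All instances over sets with at least $w$ elements have the same degree.

A {\em uniform system} $\cP$ of arity at most $k$ and width at most $w$ is a finite list of such schemes. We write $\cP(X)$ for the set of their instances over $X$, and $\cP(n)$ if $|X|=n$. Boolean axioms $z^2-z$ may be included in the list.

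A first order sentence is translated as follows. After adding symbols for the graphs of Skolem functions, it becomes a conjunction of universal clauses and statements $\forall\ba\,\exists b\,R(\ba,b)$. A clause gives a product of factors $z$ and $1-z$, with one scheme for each pattern of equalities among its arguments. An existential statement gives $\sum_bR(\ba,b)-1$. One adds the Boolean axioms and the axioms $R(\ba,b)R(\ba,b')$, $b\neq b'$, for the Skolem symbols. The resulting system is uniform. It has a solution over $X$ exactly when the sentence has a model on $X$.

\subsection{Calculus of designs}\label{s2.2}

Let $X$ and $Y$ be finite sets. A {\em matching} is a bijection from a subset of $X$ to a subset of $Y$, identified with its graph in $X\times Y$. A {\em design of degree $c$} is a $\Bbbk$-valued function $\varphi$ on the subsets of $X\times Y$ of size at most $c$ which vanishes on non-matchings and satisfies
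\begin{equation}\label{eq1}
\sum_{y\in Y}\varphi(\sigma\cup\{(a,y)\})=\varphi(\sigma)=\sum_{x\in X}\varphi(\sigma\cup\{(x,b)\})
\end{equation}
whenever $|\sigma|<c$, $a\in X$ and $b\in Y$. Designs are the usual dual objects to Nullstellensatz refutations, see \cite{BCEIP,BR}. We do not normalize $\varphi(\varnothing)$, so the designs of degree $c$ form a vector space $\cD_c(X,Y)$.

\begin{proposition}\label{prop2}
Let $\varphi\in\cD_c(X,Y)$, and let $E\subset X$ and $F\subset Y$ have at most $c$ elements each.
\begin{enumerate}[$($i$)$]
\item\label{prop2.1} If $\sigma$ is a matching with domain contained in $E$, then $\varphi(\sigma)$ is the sum of $\varphi(\rho)$ over the matchings $\rho\supset\sigma$ with domain $E$. The same holds with images and $F$ in place of domains and $E$.
\item\label{prop2.2} If $\tau$ is a matching with $|\tau|\leq c$, then $\varphi_{\tau}(\sigma):=\varphi(\sigma\cup\tau)$ is a design of degree $c-|\tau|$.
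\item\label{prop2.3} Let $\pi\subset E\times F$ be a matching, and consider the matchings $\rho$ with $\rho\cap(E\times F)=\pi$. The sum of $\varphi(\rho)$ over those with domain $E$ equals the sum of $\varphi(\rho)$ over those with image $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Claim \eqref{prop2.1} follows by applying \eqref{eq1} to one element at a time. Claim \eqref{prop2.2} is \eqref{eq1} applied to $\sigma\cup\tau$.

Let $s(\pi)$ be either of the two sums in claim \eqref{prop2.3}. By claim \eqref{prop2.1} we have $\sum_{\pi'}s(\pi')=\varphi(\pi)$, where $\pi'$ runs over the matchings with $\pi\subset\pi'\subset E\times F$. Inclusion-exclusion gives
\[
s(\pi)=\sum_{\pi'}(-1)^{|\pi'|-|\pi|}\varphi(\pi'),
\]
which is the same expression for both sums.
\end{proof}

The last formula plays the role of the decorated diagrams of \cite{MM}: it forces the points left unmatched by $\pi$ to avoid each other.

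\subsection{Quasi-hereditary algebras}\label{s2.3}

In this subsection $\Bbbk$ is algebraically closed. Let $B$ be a quasi-hereditary algebra with poset $\Lambda$, simple modules $L(\lambda)$, standard modules $\Delta(\lambda)$ and costandard modules $\nabla(\lambda)$. The last two families are determined by $B$ and the order on its simple modules. We use the following facts, see \cite[Propositions~A2.2 and A3.11]{Do2}.
\begin{enumerate}[(I)]
\item\label{f1} We have $\mathrm{Ext}^1_B(\Delta(\lambda),\nabla(\lambda'))=0$. The space $\Hom_B(\Delta(\lambda),\nabla(\lambda'))$ is zero for $\lambda\neq\lambda'$. For $\lambda=\lambda'$ it is spanned by a map with image $L(\lambda)$.
\item\label{f2} Let $e\in B$ be an idempotent for which $\Lambda_e:=\{\lambda:eL(\lambda)\neq0\}$ is upward closed. Then $eBe$ is quasi-hereditary with poset $\Lambda_e$. Its simple, standard and costandard modules are $eL(\lambda)$, $e\Delta(\lambda)$ and $e\nabla(\lambda)$. For $\lambda\notin\Lambda_e$ we have $e\Delta(\lambda)=e\nabla(\lambda)=0$.
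\end{enumerate}

\begin{lemma}\label{lem3}
Let $e$ be as in \eqref{f2}. If $M$ has a standard filtration and $M'$ has a costandard filtration, then the restriction map
\[
\Hom_B(M,M')\to\Hom_{eBe}(eM,eM')
\]
is surjective.
\end{lemma}

\begin{proof}
By \eqref{f1} and \eqref{f2}, both sides are exact in $M$ on short exact sequences of modules with standard filtrations. Likewise they are exact in $M'$ on modules with costandard filtrations. Induction and the snake lemma reduce the claim to $M=\Delta(\lambda)$ and $M'=\nabla(\lambda')$. The target is then zero unless $\lambda=\lambda'\in\Lambda_e$. In that case it is one-dimensional, and the map with image $L(\lambda)$ has nonzero restriction.
\end{proof}

\section{Extension theorem}\label{s3}

Throughout this section we fix $D\in\mathbb{N}$, a power $q>D$ of $p$, and sets $X$ and $Y$ of sizes $m$ and $n$ with
\begin{equation}\label{eq2}
m,n\geq 2D,\qquad m\equiv n\pmod q.
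\end{equation}

\begin{theorem}\label{thm4}
For $0\leq c\leq D$ the restriction map $\cD_D(X,Y)\to\cD_c(X,Y)$ is surjective. In particular, there is a design $\varphi$ of degree $D$ with $\varphi(\varnothing)=1$.
\end{theorem}

The equations \eqref{eq1} are linear with coefficients in the prime field, so the statement is unaffected by field extensions. For the proof we may therefore assume that $\Bbbk$ is algebraically closed.

\subsection{Splitting off the trivial summand}\label{s3.1}

Let $V$ have basis $v_1,\dots,v_D$, and set $\overline{V}:=\Bbbk v_0\oplus V$. The standard basis of $\overline{V}^{\otimes X}$ consists of the {\em colourings} $g:X\to\{0,1,\dots,D\}$. Set $\supp g:=\{a:g(a)\neq0\}$. The {\em weight} of $g$ is $(\eta_1,\dots,\eta_D)$, where $\eta_i:=|g^{-1}(i)|$. We omit $\eta_0$, since it is determined by $m$.

Let $u$ be the projection of $\overline{V}$ onto $\Bbbk v_0$ along $V$. For $E\subset X$ let $\omega_E$ act by $1-u$ on the factors in $E$ and by $u$ on the others. The $\omega_E$ are orthogonal idempotents. The idempotent
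\[
e_c:=\sum_{|E|\leq c}\omega_E
\]
projects onto the span of the colourings with $|\supp g|\leq c$. It commutes with the symmetric group $\mathrm{Sym}(X)$, and so belongs to the Schur algebra
\[
S_X:=\mathrm{End}_{\mathrm{Sym}(X)}(\overline{V}^{\otimes X}).
\]
Set $A_X:=e_DS_Xe_D$ and $W_X:=e_D\overline{V}^{\otimes X}$.

We recall the following facts about $S_X$, see \cite{Gr,Do1,Do2}. It is quasi-hereditary, with poset the partitions $\lambda=(\lambda_0,\dots,\lambda_D)$ of $m$ under dominance. The module $L(\lambda)$ has $\lambda$ as a weight, and all its weights are dominated by $\lambda$. The module $\overline{V}^{\otimes X}$ has both a standard and a costandard filtration.

In terms of the last $D$ coordinates, $\lambda$ dominates $\eta$ if and only if
\begin{equation}\label{eq3}
\lambda_j+\dots+\lambda_D\leq\eta_j+\dots+\eta_D\qquad\text{for } j=1,\dots,D.
\end{equation}
Let $\Lambda_c$ be the set of partitions $(\lambda_1,\dots,\lambda_D)$ of size at most $c$, ordered by \eqref{eq3}. Since $m\geq2D$, each element of $\Lambda_D$ becomes a partition of $m$ when $\lambda_0$ is restored.

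\begin{proposition}\label{prop5}
The algebra $A_X$ is quasi-hereditary with poset $\Lambda_D$, and $W_X$ has both a standard and a costandard filtration. For $c\leq D$ the idempotent $e_c\in A_X$ satisfies the hypothesis of \eqref{f2}.
\end{proposition}

\begin{proof}
By the case $j=1$ of \eqref{eq3}, we have $e_cL(\lambda)\neq0$ if and only if $\lambda_1+\dots+\lambda_D\leq c$, and this set of partitions is upward closed. Now apply \eqref{f2} to $e_D\in S_X$.
\end{proof}

\subsection{Change of rank}\label{s3.2}

The {\em type} of a pair $(f,g)$ of colourings is the array
\[
\alpha_{ij}:=|f^{-1}(i)\cap g^{-1}(j)|,\qquad 0\leq i,j\leq D,\quad (i,j)\neq(0,0).
\]
Types classify the $\mathrm{Sym}(X)$-orbits of pairs. Let $\xi_{\alpha}$ send $g$ to the sum of all $f$ such that $(f,g)$ has type $\alpha$. Then $A_X$ has a basis consisting of the $\xi_{\alpha}$ with
\[
\sum_{i\geq1,\,j\geq0}\alpha_{ij}\leq D,\qquad \sum_{i\geq0,\,j\geq1}\alpha_{ij}\leq D.
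\]
Every such array occurs, because the sum of its entries is at most $2D\leq m$. Thus the bases of $A_X$ and $A_Y$ have the same index set. The diagonal arrays give the projections onto the weight spaces.

\begin{proposition}\label{prop6}
The map $\xi_{\alpha}\mapsto\xi_{\alpha}$ is an isomorphism $A_X\cong A_Y$. It preserves each $e_c$ with $c\leq D$, and it identifies the standard modules and the costandard modules of the two algebras.
\end{proposition}

\begin{proof}
Fix a pair $(f,h)$ of type $\gamma$. The coefficient of $\xi_{\gamma}$ in $\xi_{\alpha}\xi_{\beta}$ is the number of colourings $g$ such that $(f,g)$ has type $\alpha$ and $(g,h)$ has type $\beta$. Put $Z:=\supp f\cup\supp h$ and $s:=|Z|\leq2D$. The conditions on $g$ involve only $g|_Z$ and the numbers $r_1,\dots,r_D$ of points outside $Z$ of colours $1,\dots,D$. They force $r:=r_1+\dots+r_D\leq D$. Hence the coefficient is a sum of terms
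\[
\binom{m-s}{r}\frac{r!}{r_1!\cdots r_D!}
\]
over an index set which does not depend on $m$. We have $(1+t)^q=1+t^q$ in $\Bbbk[t]$ and $r<q$, so \eqref{eq2} gives $\binom{m-s}{r}=\binom{n-s}{r}$ in $\Bbbk$. The structure constants of $A_X$ and $A_Y$ therefore agree.

The isomorphism preserves the weight projections, and hence each $e_c$. The label of a simple module is its unique maximal weight for the order \eqref{eq3}, and this order does not involve $m$. So the isomorphism preserves the ordered set of simple modules, and the last assertion follows.
\end{proof}

From now on we write $A$ for both algebras, so that $W_X$ and $W_Y$ are $A$-modules.

\subsection{Designs as homomorphisms}\label{s3.3}

If $g$ is a colouring of $X$ and $\sigma$ is a matching with domain $\supp g$, let $\sigma g$ be the colouring $g\circ\sigma^{-1}$ of $Y$, extended by zero. For a tuple $\ba=(a_1,\dots,a_s)$ of distinct elements, with $s\leq D$, let $g_{\ba}$ give $a_i$ the colour $i$ and all other points the colour $0$. The $g_{\ba}$ form a basis of the weight space of weight $(1^s,0^{D-s})$. We write $\ba\mapsto\bb$ for the matching $\{(a_1,b_1),\dots,(a_s,b_s)\}$.

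\begin{proposition}\label{prop7}
Let $0\leq c\leq D$.
\begin{enumerate}[$($i$)$]
\item\label{prop7.1} For $\varphi\in\cD_c(X,Y)$ the formula
\[
\Phi(g):=\sum_{\sigma:\,\supp g\hookrightarrow Y}\varphi(\sigma)\,\sigma g
\]
defines a homomorphism $\Phi:e_cW_X\to e_cW_Y$ of $e_cAe_c$-modules.
\item\label{prop7.2} For $\Psi\in\Hom_A(W_X,W_Y)$ there is a design $\psi\in\cD_D(X,Y)$ such that $\Psi(g_{\ba})=\sum_{\bb}\psi(\ba\mapsto\bb)\,g_{\bb}$ for all tuples $\ba$ as above.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi_{\alpha}\in e_cAe_c$. Let $g$ and $h$ be colourings of $X$ and $Y$ whose supports $E$ and $F$ have size at most $c$. We compare the coefficients of $h$ in $\xi_{\alpha}\Phi(g)$ and in $\Phi(\xi_{\alpha}g)$. Both vanish unless the weight of $h$ is given by the row sums of $\alpha$ and the weight of $g$ by its column sums, so assume this.

Let $\Pi$ be the set of matchings $\pi\subset E\times F$ which, for all $i,j\geq1$, contain exactly $\alpha_{ij}$ pairs $(a,b)$ with $h(b)=i$ and $g(a)=j$. The first coefficient is the sum of $\varphi(\rho)$ over the matchings $\rho$ with domain $E$ such that $(h,\rho g)$ has type $\alpha$. The second is the sum of $\varphi(\rho)$ over the matchings $\rho$ with image $F$ such that $(\rho^{-1}h,g)$ has type $\alpha$. In both cases the condition on the type says that $\rho\cap(E\times F)\in\Pi$. The coefficients agree by Proposition~\ref{prop2}\eqref{prop2.3}, which proves claim \eqref{prop7.1}.

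A homomorphism $\Psi$ preserves weights, so $\Psi(g_{\ba})=\sum_{\bb}\psi(\ba,\bb)g_{\bb}$ for some scalars $\psi(\ba,\bb)$. A permutation of the colours $1,\dots,s$ acts on this weight space by a basis element of $A$, the same one for $X$ and for $Y$. Hence $\psi(\ba,\bb)$ depends only on the matching $\ba\mapsto\bb$. Extend $\psi$ by zero to non-matchings.

For $1\leq s\leq D$ consider the array $\alpha$ whose nonzero entries are $\alpha_{ii}=1$ for $1\leq i<s$ and $\alpha_{0s}=1$. Let $\alpha^t$ be its transpose, and let $\ba'$ be $\ba$ with its last entry removed. Then
\[
\xi_{\alpha}g_{\ba}=g_{\ba'},\qquad \xi_{\alpha^t}g_{\ba'}=\sum_{x\notin\{\ba'\}}g_{(\ba',x)}.
\]
Since $\Psi$ commutes with these two elements, we obtain the two equalities \eqref{eq1} for matchings $\sigma$ of size $s-1$ and points $a,b$ not used by $\sigma$. All other cases of \eqref{eq1} hold trivially. This proves claim \eqref{prop7.2}.
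\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Let $\varphi\in\cD_c(X,Y)$, and let $\Phi$ be the homomorphism from Proposition~\ref{prop7}\eqref{prop7.1}. By Propositions~\ref{prop5} and \ref{prop6}, the $A$-module $W_X$ has a standard filtration and $W_Y$ has a costandard filtration. By Lemma~\ref{lem3}, the map $\Phi$ is the restriction of some $\Psi\in\Hom_A(W_X,W_Y)$. Let $\psi$ be the design associated with $\Psi$. Comparing $\Phi(g_{\ba})$ with $\Psi(g_{\ba})$ for tuples of length at most $c$ shows that $\psi$ extends $\varphi$. The last assertion of the theorem is the case $c=0$.
\end{proof}

\section{Transfer of refutations}\label{s4}

\subsection{The transfer operators}\label{s4.1}

Let $\cP$, $k$, $w$, $d$, $m$ and $n$ be as in Theorem~\ref{thm1}\eqref{thm1.1}. Put $D:=D(d)$, and take sets $X$ and $Y$ of sizes $m$ and $n$. Then \eqref{eq2} holds with $q=q(d)$.

For $\varphi\in\cD_c(X,Y)$ and a monomial $\mu$ over $X$ with $|\supp\mu|\leq c$, define
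\begin{equation}\label{eq4}
T_{\varphi}\mu:=\sum_{\sigma:\,\supp\mu\hookrightarrow Y}\varphi(\sigma)\,\sigma\mu,
\end{equation}
and extend linearly. The operator $T_{\varphi}$ does not raise degrees, and $T_{\varphi}1=\varphi(\varnothing)$. By Proposition~\ref{prop2}\eqref{prop2.1}, we may replace $\supp\mu$ in \eqref{eq4} by any larger subset of $X$ of size at most $c$. For $c=D$ the operator is defined on all polynomials of degree at most $d$, and on all axioms.

\begin{proposition}\label{prop8}
Let $\varphi\in\cD_D(X,Y)$.
\begin{enumerate}[$($i$)$]
\item\label{prop8.1} For each scheme of $\cP$ we have $T_{\varphi}P_{\ba}=\sum_{\bb}\varphi(\ba\mapsto\bb)P_{\bb}$.
\item\label{prop8.2} Let $z$ be a variable over $X$. There are designs $\psi^{\tau}\in\cD_D(X,Y)$, indexed by the injections $\tau:\supp z\hookrightarrow Y$, such that
\[
T_{\varphi}(zQ)=\sum_{\tau}(\tau z)\,T_{\psi^{\tau}}Q\qquad\text{whenever }\deg Q<d.
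\]
\end{enumerate}
\end{proposition}

\begin{proof}
Since $w\leq D$, we have
\[
T_{\varphi}P_{\ba}=\sum_{\mu}\kappa(\ba,\mu)\sum_{\rho:\,\{\ba\}\cup\supp\mu\hookrightarrow Y}\varphi(\rho)\,\rho\mu,
\]
where $\mu$ runs over the monomials with $\kappa(\ba,\mu)\neq0$. Group the pairs $(\mu,\rho)$ according to $\bb:=\rho\ba$ and $\nu:=\rho\mu$. Then $\kappa(\ba,\mu)=\kappa(\bb,\nu)$. The pairs with given $\bb$ and $\nu$ correspond bijectively to the matchings $\rho$ which contain $\ba\mapsto\bb$ and have image $\{\bb\}\cup\supp\nu$. By Proposition~\ref{prop2}\eqref{prop2.1}, the sum of $\varphi(\rho)$ over these is $\varphi(\ba\mapsto\bb)$. This gives claim \eqref{prop8.1}.

Let $\mu$ be a monomial of degree less than $d$, so that $|\supp\mu|\leq D-k$. An injection on $\supp(z\mu)$ is the same as a pair of injections $\tau$ on $\supp z$ and $\sigma$ on $\supp\mu$ whose union is a matching. As $\varphi$ vanishes on non-matchings,
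\[
T_{\varphi}(z\mu)=\sum_{\tau}(\tau z)\sum_{\sigma}\varphi(\sigma\cup\tau)\,\sigma\mu=\sum_{\tau}(\tau z)\,T_{\varphi_{\tau}}\mu.
\]
Here $\varphi_{\tau}$ is regarded as a design of degree $D-k$, using Proposition~\ref{prop2}\eqref{prop2.2}. By Theorem~\ref{thm4} it extends to a design $\psi^{\tau}$ of degree $D$, and $T_{\psi^{\tau}}\mu=T_{\varphi_{\tau}}\mu$. Claim \eqref{prop8.2} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}\label{s4.2}

Consider the space of polynomials $Q$ over $X$, of degree at most $d$, such that $T_{\varphi}Q\in\PC_d(\cP(Y))$ for {\em every} $\varphi\in\cD_D(X,Y)$. By Proposition~\ref{prop8}\eqref{prop8.1} it contains the axioms of degree at most $d$. If it contains $Q$ and $\deg Q<d$, then each $T_{\psi^{\tau}}Q$ lies in $\PC_d(\cP(Y))$ and has degree less than $d$. So it contains $zQ$, by Proposition~\ref{prop8}\eqref{prop8.2}. Hence
\[
T_{\varphi}\PC_d(\cP(X))\subset\PC_d(\cP(Y))\qquad\text{for all }\varphi\in\cD_D(X,Y).
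\]
Similarly, $\NS_j$ is spanned by the axioms of degree at most $j$ and the products of variables with elements of $\NS_{j-1}$. Proposition~\ref{prop8} and induction on $j\leq d$ give $T_{\varphi}\NS_j(\cP(X))\subset\NS_j(\cP(Y))$ for all $\varphi$.

By Theorem~\ref{thm4} we may choose $\varphi$ with $T_{\varphi}1=1$. Thus $\deg\cP(m)\leq d$ implies $\deg\cP(n)\leq d$, and claim \eqref{thm1.1} follows by symmetry.

For $d\in\mathbb{N}$ let $U_d$ be the set of $t\in\mathbb{Z}_p$ such that $\deg\cP(n)\leq d$ for some integer $n\geq2D(d)$ with $n\equiv t\pmod{q(d)}$. By claim \eqref{thm1.1}, this then holds for every such integer. Taking $n\geq2D(d+1)$ with $n\equiv t\pmod{q(d+1)}$ shows that $U_d\subset U_{d+1}$. Define
\[
\mathbf{d}(t):=\inf\{d:t\in U_d\}.
\]
If $n\geq2w$ and $d\leq n/(2k)$, then $n\geq2D(d)$. Hence $\deg\cP(n)\leq d$ if and only if $\mathbf{d}(n)\leq d$. This proves claim \eqref{thm1.2}.\qed

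\subsection{Application: the gap theorem}\label{s4.3}

We keep the notation above. The next statement is the classification of \cite{Ri}, with a linear threshold for both proof systems.

\begin{corollary}\label{cor9}
Exactly one of the following holds.
\begin{enumerate}[$($i$)$]
\item\label{cor9.1} Some $U_d$ equals $\mathbb{Z}_p$. Then $\deg\cP(n)\leq d$ for all $n\geq2D(d)$.
\item All $U_d$ are empty. Then $\deg\cP(n)>n/(2k)$ for all $n\geq2w$.
\item The chain $U_1\subset U_2\subset\cdots$ stabilizes at a nonempty proper subset $U_d$. Then $\deg\cP(n)\leq d$ for all $n\geq2D(d)$ in the corresponding residue classes modulo $q(d)$, and $\deg\cP(n)>n/(2k)$ for all $n\geq2w$ in the other classes.
\item The chain does not stabilize. Then, for infinitely many $d$, we have $\deg\cP(n)=d$ for all $n\geq2D(d)$ in some residue class modulo $q(d)$. For every $n\geq2w$, the degree either equals $\mathbf{d}(n)$ or exceeds $n/(2k)$.
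\end{enumerate}
\end{corollary}

\begin{proof}
The four conditions on the chain are exclusive and exhaustive. The conclusions follow from Theorem~\ref{thm1} and the definition of $U_d$.
\end{proof}

\begin{corollary}\label{cor10}
Either $\deg\cP(n)$ is bounded for large $n$, or $\deg\cP(n)>\frac{n}{(p+2)k}$ for infinitely many $n$.
\end{corollary}

\begin{proof}
If the open sets $U_d$ cover $\mathbb{Z}_p$, then by compactness we are in case \eqref{cor9.1} of Corollary~\ref{cor9}. Otherwise choose $t$ outside all of them, and let $d\geq w/k$. Since $q(d)\leq pkd$, there is $n\equiv t\pmod{q(d)}$ with $2kd\leq n<(p+2)kd$. For this $n$ we have $\deg\cP(n)>d>\frac{n}{(p+2)k}$.
\end{proof}

\begin{corollary}\label{cor11}
Let $n\geq2w$ and let $q>n/2$ be a power of $p$. If $\cP(m)$ has a solution for some $m\geq n$ with $m\equiv n\pmod q$, then $\deg\cP(n)>n/(2k)$.
\end{corollary}

\begin{proof}
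Put $d:=\lfloor n/(2k)\rfloor$. If $d=0$ there is nothing to prove. Otherwise $D(d)\leq n/2$, so $q(d)$ divides $q$. As $\deg\cP(m)=\infty$, Theorem~\ref{thm1}\eqref{thm1.1} gives $\deg\cP(n)>d$.
\end{proof}

For example, suppose that a sentence has models of every prime order. By Dirichlet's theorem, Corollary~\ref{cor11} applies to all large $n$ not divisible by $p$. The axioms of a field and of a planar ternary ring are such sentences. So, for these $n$, refuting the existence of a field or of a projective plane of order $n$ in this encoding requires degree $\Omega(n)$.

\section{The bijective pigeonhole principle}\label{s5}

Let $|X|=m$ and $|Y|=n\geq1$. The system $\mathrm{PHP}^m_n$ has variables $x_{ab}$, for $a\in X$ and $b\in Y$, and axioms
\[
\sum_{y\in Y}x_{ay}-1,\qquad \sum_{y\in X}x_{yb}-1,\qquad x_{ab}^2-x_{ab},\qquad x_{ab}x_{ab'},\qquad x_{ab}x_{a'b},
\]
where $a\neq a'$ and $b\neq b'$. It states that the variables describe a bijection. For a matching $\sigma$ put $x_{\sigma}:=\prod_{(a,b)\in\sigma}x_{ab}$. In this section $m>n$, and $q$ is the largest power of $p$ dividing $m-n$ (possibly $q=1$).

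\subsection{Degree}\label{s5.1}

\begin{theorem}\label{thm12}
For both Nullstellensatz and polynomial calculus,
\[
\min(q,\lfloor n/2\rfloor+1)\leq\deg\mathrm{PHP}^m_n\leq\min(q,n+1).
\]
In particular, $\deg\mathrm{PHP}^m_n=q$ whenever $n\geq2q-2$.
\end{theorem}

\begin{proof}
Fix $Y$ and regard $x_{ab}$ as a unary symbol, named by $b$, evaluated at $a$. This is a uniform system in $X$ of arity $1$ and width at most $2$. It has a solution when $|X|=n$. Put $d:=\min(q-1,\lfloor n/2\rfloor)$. If $d\geq2$, then $D(d)=d$, and Theorem~\ref{thm1}\eqref{thm1.1} shows that $\deg\mathrm{PHP}^m_n>d$. If $d=1$, the same argument applies to the subsystem of linear axioms, which has width $1$. If $d=0$ there is nothing to prove.

The upper bound is the known counting argument, compare \cite{BR}. Let $E\subset X$ with $|E|=j$. Expanding $\prod_{a\in E}\sum_bx_{ab}$ shows that
\[
\sum_{\sigma:\,E\hookrightarrow Y}x_{\sigma}-1\in\NS_j.
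\]
For $j=n+1$ the sum is empty, so $1\in\NS_{n+1}$. Summing over all $E$ of size $j$ shows that $\sum_{|\sigma|=j}x_{\sigma}$ is congruent to $\binom mj$ modulo $\NS_j$. By symmetry it is also congruent to $\binom nj$. Finally, in $\Bbbk[t]$ we have $(1+t)^m=(1+t)^n(1+t^q)^{(m-n)/q}$. Hence $\binom mq-\binom nq=(m-n)/q\neq0$ in $\Bbbk$, and $1\in\NS_q$.
\end{proof}

For $n<2q-2$ the theorem determines the degree only up to a factor of two.

\subsection{Size}\label{s5.2}

A polynomial calculus {\em refutation} is a sequence of polynomials ending in $1$. Each member is an axiom, a linear combination of earlier members, or the product of an earlier member with a variable. Its {\em size} is the number of monomials that occur in it. We do not allow separate variables for negations.

\begin{corollary}\label{cor13}
Let $d:=\min(q-1,\lfloor n/4\rfloor)$ and assume $d\geq2$. Then every polynomial calculus refutation of $\mathrm{PHP}^m_n$ has size at least $e^{d/6}$.
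\end{corollary}

\begin{proof}
We use the standard method of random restrictions. Modulo the quadratic axioms, each monomial reduces to $0$ or to some $x_{\sigma}$. This defines the {\em normal form} of a polynomial. A polynomial of degree at most $d$ differs from its normal form by an element of $\NS_d$.

Repeat the following step $h:=\lfloor n/2\rfloor$ times. Choose a remaining pigeon $a$ and a remaining hole $b$, uniformly and independently. Set $x_{ab}=1$, set the other variables involving $a$ or $b$ to $0$, and remove $a$ and $b$. This turns the system into $\mathrm{PHP}^{m-h}_{n-h}$, and it commutes with taking normal forms.

As long as the restriction of a given $x_{\sigma}$ is nonzero of degree at least $d$, the next step kills it with probability at least $d/(2n)$. Indeed, $b$ is one of its holes with probability at least $d/n$, and at least two pigeons remain. So the probability that it ends up nonzero of degree at least $d$ is at most $(1-d/(2n))^h\leq e^{-d/6}$.

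Suppose that a refutation has size less than $e^{d/6}$. Then, for some restriction, the normal forms of all restricted members have degree less than $d$. By induction along the refutation, all these normal forms lie in $\PC_d(\mathrm{PHP}^{m-h}_{n-h})$. Hence this space contains $1$. But $d<q$ and $d\leq\lfloor(n-h)/2\rfloor$, which contradicts Theorem~\ref{thm12}.
\end{proof}

In particular, the size is $2^{\Omega(n)}$ when $m-n$ is divisible by a power of $p$ of size $\Omega(n)$.

\section{Sharpness of Theorem~\ref{thm1}}\label{s6}

\subsection{The modulus}\label{s6.1}

Let $d\geq2$ be a power of $p$, and consider the pigeonhole principle with a fixed number $n\geq2d$ of holes. Here $D(d)=d$. The system has a solution for $n$ pigeons, while for $n+d$ pigeons it has degree $d$ by Theorem~\ref{thm12}. So the requirement $q(d)>D(d)$ cannot be weakened to $q(d)\geq D(d)$.

\subsection{The threshold}\label{s6.2}

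Let $k\geq2$ be prime to $p$. The counting principle modulo $k$ has a Boolean variable $z_S$ for each $k$-subset $S\subset X$. Its other axioms are $\sum_{S\ni a}z_S-1$ for $a\in X$, and $z_Sz_{S'}$ for distinct intersecting $S$ and $S'$. It is uniform of arity $k$, and has a solution whenever $k$ divides $n=|X|$. Every residue class modulo a power of $p$ contains arbitrarily large multiples of $k$, so $\mathbf{d}$ is identically $\infty$. Theorem~\ref{thm1} therefore recovers the linear lower bound of \cite{BGIP}.

Now assume that $k$ does not divide $n$. Let $M$ be a family of disjoint $k$-sets and put $z_M:=\prod_{S\in M}z_S$. Some point $a$ is not covered by $M$. Modulo $\NS_{|M|+1}$, the monomial $z_M$ equals the sum of $z_Mz_S$ over the sets $S\ni a$ disjoint from all members of $M$. Starting from $M=\varnothing$ and repeating this $\lfloor n/k\rfloor+1$ times, we reach the empty sum. Hence the degree is at most $\lfloor n/k\rfloor+1$.

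Consequently, $n/(2k)$ cannot be replaced by $n/k+1$ in Theorem~\ref{thm1}\eqref{thm1.2}, and the constant in a linear threshold must depend on the arity. If one wants a single threshold for all uniform systems, any function $l(n)=o(n)$ will do for large $n$.

\end{document}
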